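# Error of the electrostatic approximation to mean first passage times on arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the source-to-target mean first passage time (MFPT), divided by twice the number of bonds, equals a local electrostatic potential difference up to an error controlled by the average return probability $\bar P(T)$. If the potential is built from walks of duration $T$ and the source lies $s\le T$ random steps from a typical target, the mean absolute error is at most of order $\sqrt{sT}\,\bar P(T)$ times a logarithm. The bound holds on every finite connected network, whatever its shape or mixing time, and is optimal apart from the logarithm. For typical targets the scaled MFPT is therefore independent of the confining geometry whenever mass grows faster than linearly with distance.

---

The time a random walker needs to find a target sets the rate of diffusion-limited reactions, the efficiency of search processes and the speed of transport through disordered media [1]. Its mean $\tau(x|y)$, for a target $x$ and a source $y$, solves a linear problem posed on the entire network. It is natural to ask how much of this global quantity is fixed by the surroundings of the target.

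Condamin *et al.* [2] argued that in scale-invariant media the MFPT per site has the form $A+Br^{d_w-d_f}$, with constants that do not depend on the confining domain. Here $r$ is the source-to-target distance, and $d_w$ and $d_f$ are the walk and fractal dimensions. Roberts and Haynes [3] extended this to non-uniform lattices with $M$ bonds by proposing

$$
\frac{\tau(x|y)}{2M}\approx\Delta\phi_L(x,y)\equiv\phi(x|x;L)-\phi(y|x;L).\tag{1}
$$

The potential $\phi$ is produced by a unit current flowing from $x$ to a grounded shell at chemical distance $L$. They concluded that on transient lattices $\tau/2M$ tends to the resistance $R_x^*$ between the target and infinity. Equation (1) was obtained by truncating a time integral and was tested numerically, without an error estimate.

Rigorous approximations have relied on further information about the network. The estimate of $\tau/2M$ by the inverse coordination number has an error bound involving the inverse spectral gap [4]. Harnack inequalities give the MFPT up to constant factors [5]. Local algorithms use the same truncation as Ref. [3], but their cutoff is set by the spectral gap or by the time two walkers need to meet or mix [6,7]. On infinite, statistically homogeneous, recurrent graphs with one end, the limiting potential is known to be unique [8,9], although this gives no rate of convergence.

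Here we bound the error on every finite network, with none of these hypotheses. We first treat the truncated integral and then the grounded shell of Eq. (1). The bounds are averages over the target, and we show by example that such an average cannot be avoided.

Consider a connected network with $N\ge2$ sites and $M$ bonds, without self-loops or multiple bonds. Let $\kappa_x$ be the coordination number, $\pi_x=\kappa_x/2M$ the steady state and $\ell(x,y)$ the chemical distance. The walker jumps at unit rate, which gives the same MFPT as the discrete-time walk, and $p(y|x,t)$ is its propagator. We write $\mu(f)=\sum_z\mu(z)f(z)$, $f_+=\max(f,0)$ and

$$
\mathcal Lf(x)=\sum_{y\sim x}[f(x)-f(y)],\qquad
\mathcal E(f,g)=\sum_{\rm bonds}\nabla f\,\nabla g=\sum_x f\,\mathcal Lg ,
$$

where $\nabla f$ is the difference across a bond. The energy of $f$ is $\mathcal E(f)=\mathcal E(f,f)$. The nonconstant modes satisfy $\mathcal L\psi_j=\lambda_j\kappa\psi_j$ with $0<\lambda_j\le2$ and $\sum_x\kappa_x\psi_i\psi_j=\delta_{ij}$. Then

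$$
k_t(x,y)\equiv\frac{p(y|x,t)}{\kappa_y}=\frac1{2M}+\sum_je^{-\lambda_jt}\psi_j(x)\psi_j(y),\tag{2}
$$

and the MFPT is exactly [10]

$$
\frac{\tau(x|y)}{2M}=\int_0^\infty[k_t(x,x)-k_t(x,y)]\,dt.\tag{3}
$$

Stopping the integral at time $T$, as in Ref. [3], gives

$$
\Delta\Phi_T(x,y)=\Phi_T(x,x)-\Phi_T(x,y),\qquad \Phi_T=\int_0^Tk_t\,dt.\tag{4}
$$

This is itself a potential difference. Indeed $\mathcal L\Phi_T(x,\cdot)=\delta_x-p(\cdot|x,T)$, so a unit current enters at $x$ and leaves through a diffuse shell. The error will be expressed through

$$
\bar P(T)=\frac1{2M}\sum_xp(x|x,T),\qquad
\omega(T)=\sqrt T\,\bar P(T),\qquad
\Gamma=\frac{\max_x\Phi_T(x,x)}{T\bar P(T)}.\tag{5}
$$

Since $k_t(x,x)$ decreases with $t$, we have $\Gamma\ge1$.

Let $\langle\cdot\rangle$ be an average over pairs $(x,y)$ in which each of $x$ and $y$ has distribution $\pi$. We say that it has *spread* $s$ if

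$$
\langle[f(x)-f(y)]^2\rangle\le s\,\mathcal E(f)/M\quad\text{for every }f.\tag{6}
$$

The basic example is to draw $x$ from $\pi$ and let $y$ be the position of a walker from $x$ after time $s$, or after $s$ steps. Condition (6) then follows on expanding $f$ in modes, because $1-e^{-\lambda s}$ and $1-(1-\lambda)^s$ are at most $\lambda s$. One step gives the uniform average over directed bonds.

Our main result is the following. *On every finite connected network, for every $T>0$ and every average of spread $s\le T$,*

$$
\left\langle\left|\frac{\tau(x|y)}{2M}-\Delta\Phi_T(x,y)\right|\right\rangle
\le12\,(20+\ln\Gamma)\,\sqrt{sT}\,\bar P(T),\tag{7}
$$

*and moreover*

$$
\Gamma\le1+\sqrt2/\omega(T).\tag{8}
$$

The absolute value is inside the average, so errors of opposite sign cannot cancel. We have not tried to optimize the constants.

To prove Eq. (7), fix $T$ and write $\bar P=\bar P(T)$ and $K=T\bar P$. Define

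$$
W_t(x,y)=\sum_j\lambda_j^{-1}e^{-\lambda_jt}\psi_j(x)\psi_j(y).
$$

The error is $D(x,y)\equiv\tau(x|y)/2M-\Delta\Phi_T(x,y)=W_T(x,x)-W_T(x,y)$. Put $\mu_x=p(\cdot|x,T/2)$ and $U_x=W_{T/2}(x,\cdot)$. The mode expansion gives

$$
\mathcal LU_x=\mu_x-\pi,\qquad \mathcal E(U_x,U_y)=\mu_y(U_x)=W_T(x,y).\tag{9}
$$

Let $u(x)=W_T(x,x)$ and $\xi(x,y)=\mathcal E(U_x-U_y)^{1/2}$. Then $\xi$ obeys the triangle inequality, and

$$
2D(x,y)=u(x)-u(y)+\xi(x,y)^2.\tag{10}
$$

The symmetric term is the error in the point-to-point resistance, and it is easily controlled. Since $\xi^2=\sum_j\lambda_j^{-1}e^{-\lambda_jT}[\psi_j(x)-\psi_j(y)]^2$,

$$
S\equiv\sum_{\rm bonds}\xi^2=\sum_je^{-\lambda_jT}\le2M\bar P,\qquad
\langle\xi^2\rangle\le2s\bar P.\tag{11}
$$

The first identity is a smoothed form of Foster's theorem [11]. The difficulty lies in $u(x)-u(y)$, which comes from the asymmetry of the MFPT. Estimating it mode by mode produces $M^{-1}\sum_j\lambda_j^{-1/2}e^{-\lambda_jT}$, which diverges with the length of a tube. Instead we use two one-sided inequalities for $u$.

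The first concerns its Laplacian. Summing Eq. (10) over the neighbors of $x$ gives

$$
\mathcal Lu(x)=2\kappa_x\Big[k_T(x,x)-\frac1{2M}\Big]-\sum_{y\sim x}\xi(x,y)^2
\ \ge\ -\sum_{y\sim x}\xi(x,y)^2.\tag{12}
$$

The second limits its growth. Let $f_x=(U_x-u(x))_+$ and $\sigma(x)=\mu_x(f_x)$. On each bond $(\nabla f_x)^2\le\nabla f_x\nabla U_x$, so Eq. (9) gives $\mathcal E(f_x)\le\mu_x(f_x)-\pi(f_x)\le\sigma(x)$. Hence

$$
-D(x,y)\le\mu_y(f_x)=\sigma(x)+\mathcal E(f_x,U_y-U_x)\le\sigma(x)+\sqrt{\sigma(x)}\,\xi(x,y).
$$

By Eq. (10), every pair of sites therefore satisfies

$$
u(y)\le u(x)+3\sigma(x)+2\xi(x,y)^2.\tag{13}
$$

We need two bounds on $\sigma$. Both follow from the identity

$$
U_x(y)-u(x)=-D(x,y)+\int_{T/2}^T\Big[k_t(x,y)-\frac1{2M}\Big]dt .
$$

As $\tau\ge0$, we have $-D(x,y)\le\Phi_T(x,x)-\Phi_T(x,y)$, so the right side is at most $\Phi_T(x,x)$. Next let $\langle\cdot\rangle_*$ denote the average with $x$ drawn from $\pi$ and $y$ from $\mu_x$, which has spread $T/2$. Equation (10) shows that $\langle D\rangle_*\ge0$, and so $\langle(-D)_+\rangle_*\le\frac12\langle|D|\rangle_*$. Also $\langle k_t(x,y)\rangle_*=\bar P(t+T/2)\le\bar P$ for $t\ge T/2$. Thus

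$$
\max_x\sigma(x)\le\Gamma K,\qquad \pi(\sigma)\le\tfrac12\langle|D|\rangle_*+\tfrac12K.\tag{14}
$$

We now split $u$ into two parts with the help of an inf-convolution, a construction due to Moreau [12]:

$$
\tilde u(x)=\min_z\,[\,u(z)+3\sigma(z)+3\xi(z,x)^2\,],\qquad w=\tilde u-u .
$$

If $z$ attains the minimum, Eq. (13) gives $w(x)\ge\xi(z,x)^2\ge0$. The choice $z=x$ gives $w(x)\le3\sigma(x)$. Using the minimizer for $x$ as a trial point for $\tilde u(y)$, and applying the triangle inequality, we find

$$
\tilde u(y)-\tilde u(x)\le6\sqrt{w(x)}\,\xi(x,y)+3\xi(x,y)^2\tag{15}
$$

for all $x$ and $y$. This controls the variation of $\tilde u$.

To control $w$ we use a logarithmic test function, in the spirit of Moser [13]. Put

$$
h=\sqrt{K+w},\qquad \chi=\ln(1+w/K),\qquad \Lambda=\ln(4\Gamma).
$$

By Eq. (14), $0\le\chi\le\Lambda$. Orient each bond from $x$ to $y$ so that $\nabla h=h(y)-h(x)\ge0$. Since $\nabla\chi=2\ln[h(y)/h(x)]$,

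$$
\frac{4\nabla h}{h(x)+h(y)}\le\nabla\chi\le\min\Big\{\frac{2\nabla h}{h(x)},\,\Lambda\Big\}.
$$

The lower bound gives $\nabla w\nabla\chi\ge4(\nabla h)^2$. The upper bound and Eq. (15) give

$$
\nabla\tilde u\,\nabla\chi\le12\,\xi\,\nabla h+3\Lambda\xi^2\le2(\nabla h)^2+(18+3\Lambda)\xi^2 .
$$

Finally, Eq. (12) gives $-\mathcal E(u,\chi)\le2\Lambda S$. Substituting these three estimates in $\mathcal E(w,\chi)=\mathcal E(\tilde u,\chi)-\mathcal E(u,\chi)$ yields $2\mathcal E(h)\le(18+5\Lambda)S$, and so

$$
\mathcal E(h)/M\le(18+5\Lambda)\bar P.\tag{16}
$$

Let $H^2=\pi(h^2)=K+\pi(w)$ and take any average of spread $s$. Factorizing $w(x)-w(y)=[h(x)-h(y)][h(x)+h(y)]$, and using the Cauchy–Schwarz inequality with Eqs. (6) and (16), we obtain

$$
\langle|w(x)-w(y)|\rangle\le2H\sqrt{(18+5\Lambda)s\bar P}.
$$

The difference $\tilde u(y)-\tilde u(x)$ has mean zero, so its mean absolute value is twice the mean of its positive part. Equations (11) and (15) then give

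$$
\langle|\tilde u(x)-\tilde u(y)|\rangle\le12H\sqrt{2s\bar P}+12s\bar P.
$$

Inserting both bounds in Eq. (10),

$$
\langle|D|\rangle\le\alpha H\sqrt{s\bar P}+7s\bar P,\qquad \alpha=\sqrt{18+5\Lambda}+6\sqrt2 .\tag{17}
$$

It remains to bound $H$, and this can be done self-consistently. We have $H^2\le K+3\pi(\sigma)$. Equation (14), together with Eq. (17) for the average $\langle\cdot\rangle_*$, turns this into

$$
H^2\le\frac{3}{2\sqrt2}\,\alpha H\sqrt K+\frac{31}{4}K .
$$

Since $\alpha>12$, the quadratic inequality forces $H\le\frac65\alpha\sqrt K$. Also $\alpha^2\le180+10\Lambda$. For $s\le T$, Eq. (17) now becomes

$$
\langle|D|\rangle\le\big(\tfrac65\alpha^2+7\big)\sqrt{sT}\,\bar P\le(223+12\Lambda)\sqrt{sT}\,\bar P.
$$

As $223+12\ln4<240$, Eq. (7) is proved. The argument so far also holds for arbitrary positive bond conductances, if $\kappa_x$, $M$ and all sums over bonds are weighted accordingly.

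Unit conductances are needed for Eq. (8). Let $f=\Phi_T(x,\cdot)-T/2M=\sum_jc_j\psi_j(x)\psi_j$, where $c_j=(1-e^{-\lambda_jT})/\lambda_j\le\min(T,1/\lambda_j)$. Then $\mathcal E(f)\le f(x)$ and $\sum_z\kappa_zf(z)^2\le Tf(x)$. Because $\pi(f)=0$, there is a self-avoiding path from $x$ to a site where $f\le0$. Summing along it,

$$
f(x)^2\le\sum_{\rm bonds}|\nabla(f_+^2)|\le\Big[2\,\mathcal E(f)\sum_z\kappa_zf(z)^2\Big]^{1/2}\le\sqrt{2T}\,f(x).
$$

Thus $\Phi_T(x,x)\le\sqrt{2T}+T/2M$, and Eq. (8) follows from $\bar P\ge1/2M$.

We next pass to the grounded shell of Eq. (1). Let $L\ge2$ be an integer such that every site has another at distance $L$. The potential $\phi=\phi(\cdot|x;L)$ satisfies $\mathcal L\phi=\delta_x$ at distances less than $L$ from $x$ and vanishes elsewhere. Its energy is the point-to-shell resistance, $\mathcal E(\phi)=R_x(L)\le L$. Define

$$
\Omega=\frac1L\int_0^\infty e^{-t/L^2}\bar P(t)\,dt=\frac L{2M}\Big[1+\sum_j\frac1{1+\lambda_jL^2}\Big].\tag{18}
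$$

*For every average of spread $s\le L^2$ over pairs with $\ell(x,y)\le L/2$,*

$$
\left\langle\left|\frac{\tau(x|y)}{2M}-\Delta\phi_L(x,y)\right|\right\rangle
\le12\sqrt s\,\Omega\Big[21+\ln\Big(1+\frac{\sqrt2}{\Omega}\Big)\Big]
+\sqrt{\frac{6s\,\Omega\,\langle R_x(L)\rangle}{L}} .\tag{19}
$$

To see this, let $v=W_0(x,\cdot)-W_0(y,\cdot)$, so that $\mathcal Lv=\delta_x-\delta_y$ and $v(x)=\tau(x|y)/2M$. The outgoing current $\eta=\delta_x-\mathcal L\phi$ is supported on the shell. Since $\Delta\phi_L=\mathcal E(\phi,v)=v(x)-\eta(v)$, the error is exactly $\eta(v)$.

We may therefore replace $v$ by any function that agrees with it on the shell. A suitable one is obtained from the finite range of polynomials in the Laplacian, as in Ref. [14]. With $m=\lfloor L/2\rfloor$, define a polynomial $Q$ of degree $m$ by

$$
Q(1-\cos\theta)=\frac1{2m+1}\sum_{i=-m}^m\cos i\theta=\frac{\sin[(m+\frac12)\theta]}{(2m+1)\sin(\theta/2)},
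$$

and set $g=Q(\kappa^{-1}\mathcal L)v$. Because $Q(0)=1$, the difference $g-v$ is supported within distance $m-1$ of $\{x,y\}$, and so vanishes on the shell. Hence

$$
|\eta(v)|=|g(x)-\mathcal E(\phi,g)|\le|g(x)|+\sqrt{R_x(L)\,\mathcal E(g)} .\tag{20}
$$

Write $b=\lambda L^2$. The two expressions for $Q$ show that $0\le1-Q(\lambda)\le b$ and $Q(\lambda)^2\le\min(1,2/b)$. It follows that

$$
Q(\lambda)^2\le\frac3{1+b},\qquad |Q(\lambda)-e^{-b}|\le\frac{4\sqrt b}{1+b}.
$$

Now $g=\sum_jQ(\lambda_j)\lambda_j^{-1}[\psi_j(x)-\psi_j(y)]\psi_j$. We also have $\langle\psi_j(x)^2\rangle=1/2M$ and $\langle[\psi_j(x)-\psi_j(y)]^2\rangle\le s\lambda_j/M$. Taking $T=L^2$ in $D$ and estimating term by term gives

$$
\langle\mathcal E(g)\rangle\le6s\,\Omega/L,\qquad \langle|g(x)-D(x,y)|\rangle\le4\sqrt{2s}\,\Omega .
$$

Equation (19) follows on averaging Eq. (20) and applying Eqs. (7) and (8). In the last step we use $\omega(L^2)\le\Omega$ and the fact that $\omega\ln(1+\sqrt2/\omega)$ increases with $\omega$.

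The bounds take a simple form when $\bar P(T)\le cT^{-d_s/2}$, where $d_s$ is the spectral dimension. For $T\ge2$ the error in Eq. (7) is then

$$
O\big(\sqrt s\;T^{(1-d_s)/2}\ln T\big),\tag{21}
$$

uniformly in the size and shape of the network. It decays as a power whenever $d_s>1$. So does the error in Eq. (19), if the assumption on $\bar P$ holds for times up to $L^2$. No Einstein relation between the exponents is required.

For comparison with Ref. [2], suppose that $d_s=2d_f/d_w$ and put $s=r^{d_w}$ and $T=r_T^{d_w}$. Apart from the logarithm, Eq. (21) is then the distance-dependent term $r^{d_w-d_f}$ multiplied by $(r/r_T)^{d_f-d_w/2}$. If $d_s<2$ and $k_t(x,x)$ is comparable to $t^{-d_s/2}$ at every site for $1\le t\le T$, then $\Gamma$ is bounded and the logarithm is absent.

The transient limit proposed in Ref. [3] also acquires a finite-size form. Let $y$ be the position of the walker after time $T$. Then $\langle\Phi_T(x,y)\rangle=\int_T^{2T}\bar P(t)\,dt\le T\bar P(T)$, and Eq. (7) gives

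$$
\left\langle\left|\frac{\tau(x|y)}{2M}-\Phi_T(x,x)\right|\right\rangle\le(241+12\ln\Gamma)\,T\bar P(T).\tag{22}
$$

The right side is $O(T^{1-d_s/2}\ln T)$, which is small for $d_s>2$. On an infinite transient lattice $\Phi_T(x,x)$ increases to $R_x^*$.

Independence of shape needs no exponents at all. Let $V_x(r)$ be the sum of $\kappa_z$ over sites within distance $r$ of $x$. A standard argument [15] gives

$$
k_T(x,x)\le2/V_x(r)+r/T.\tag{23}
$$

Indeed $f=k_T(x,\cdot)$ is at most $1/V_x(r)$ somewhere in the ball, and $\mathcal E(f)\le f(x)/T$ by Eq. (2). Summing along a shortest path gives $f(x)\le1/V_x(r)+\sqrt{rf(x)/T}$, which implies Eq. (23). The inequality extends to infinite lattices by approximating them with large balls.

Now take finite networks with bounded coordination number and $N\to\infty$. Suppose that they converge locally [16], meaning that the distribution of the ball of each fixed radius about a site drawn from $\pi$ has a limit. Suppose also that the limiting infinite lattice almost surely has $V_x(r)/r\to\infty$. On that lattice, Eq. (23) with $r=\varepsilon\sqrt T$ shows that $\sqrt Tk_T(x,x)$ is at most $3$ and tends to zero. By dominated convergence $\omega(T)\to0$, and so does $\Omega=\int_0^\infty e^{-b}b^{-1/2}\omega(bL^2)\,db$ as $L\to\infty$.

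Let the source be a fixed number $s$ of steps from the target. At fixed $T$ and $L$, the quantities $\Delta\Phi_T$, $\Delta\phi_L$, $\bar P$ and $\Omega$ are determined to arbitrary accuracy by finite balls, so they pass to the local limit. Equations (7) and (19) then show that $\Delta\Phi_T$ and $\Delta\phi_L$ are Cauchy in the mean on the infinite lattice, with a common limit $a(x,y)$. They also show that *$\tau(x|y)/2M$ converges in distribution to $a(x,y)$, however the finite networks are shaped or joined together at large scales.* For recurrent one-ended limits, this qualitative statement can also be deduced from Refs. [8,9].

If the limit is transient, $k_t(x,x)$ is decreasing and integrable, so $\omega\to0$ automatically and $a(x,y)=R_x^*-\Phi_\infty(x,y)$. The mean of the last term over $y$ is $1/\kappa_x$ times the expected number of visits to $x$ from step $s$ onward, which vanishes as $s\to\infty$. This proves the limit $\tau/2M\to R_x^*$ of Ref. [3] for typical targets, with $N\to\infty$ taken before $s\to\infty$.

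Equation (7) is also useful at short times. On any connected network with uniform coordination number $\kappa\ge3$, we have $0\le p(y|x,t)-e^{-t}\delta_{xy}\le1/\kappa$. Choosing $T=\ln\kappa$ gives $\bar P\le2/\kappa^2$ and $|\kappa\Delta\Phi_T-1|\le(1+T)/\kappa$ for $y\ne x$. The average over bonds therefore obeys

$$
\big\langle|\tau(x|y)/N-1|\big\rangle=O\big(\kappa^{-1}\ln^{3/2}\kappa\big).\tag{24}
$$

For typical neighbors on these networks, this removes the spectral gap from the estimate of Ref. [4].

We finally test the bound on lattices where the error can be calculated. Take a tube of the $d$-dimensional cubic lattice with $n$ layers and reflecting ends. Each layer is a periodic cross-section of side $q\ge3$, containing $N_\perp=q^{d-1}$ sites. Place $x$ in layer $i$ and $y$ in layer $i+\nu$, and let $\bar v$ be the layer average of the potential $v$ defined above. By current conservation, $\bar v$ falls by $1/N_\perp$ per layer from $x$ to $y$ and is constant elsewhere. Since $\pi(\bar v)=0$, letting $n\to\infty$ with $i/n\to\beta\in(0,1)$ gives

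$$
\frac{\tau(x|y)}{2M}=[v(x)-\bar v(i)]+\frac{\nu_+-\nu\beta}{N_\perp}+o(1).
$$

The bracket contains only nonconstant transverse modes. These decay exponentially along the tube, so its limit does not depend on $\beta$. The limits of $\Delta\Phi_T$, of $\Delta\phi_L$ and of any other estimate computed from a fixed neighborhood of the pair are also independent of $\beta$.

But $\beta$ is uniformly distributed, and $\int_0^1|\beta-c|\,d\beta\ge1/4$ for every $c$. For sources $s\ge1$ steps from the target, every such estimate therefore has a limiting mean error of at least $\langle|\nu|\rangle/4N_\perp\ge c_d\sqrt s/N_\perp$, with $c_d>0$ depending only on $d$. On the infinite tube the propagator factorizes into one-dimensional propagators, and $\bar P(T)$ is comparable to $1/(N_\perp\sqrt T)$ for $T\ge q^2$. Thus, for all such $T$,

$$
\liminf_{n\to\infty}\,\langle|\text{error}|\rangle\ge c_d'\,\sqrt{sT}\,\bar P(T).\tag{25}
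$$

No local approximation can improve on Eq. (7) in general by more than the logarithm. The choice $T=q^2$ attains the exponent in Eq. (21) with $d_s=d$. At fixed $q$ the mass grows linearly and the error never vanishes, so the growth condition for shape independence cannot be dropped.

The average over targets cannot be dropped either. Attach a chain of $n$ bonds to the center $x$ of a large cube, and let $y$ be the first site of the chain. Then $\tau(x|y)=2n-1$. By varying the relative sizes of chain and cube, $\tau/2M$ can be made to approach any value in $[0,1]$, while the surroundings of $x$ converge to the same transient lattice.

In summary, the electrostatic approximation holds for typical targets on any network on which the average return probability falls faster than it does on a line. Its error is bounded by a local quantity, however slowly the network as a whole relaxes. The diffuse-shell bound (7) is optimal up to a logarithm. We have not determined whether that logarithm is needed, and we do not claim that the grounded-shell rate (19) is optimal.

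---

[1] S. Redner, *A Guide to First-Passage Processes* (Cambridge University Press, 2001).

[2] S. Condamin, O. Bénichou, V. Tejedor, R. Voituriez, and J. Klafter, Nature **450**, 77 (2007).

[3] A. P. Roberts and C. P. Haynes, *Electrostatic approximation of source-to-target mean first passage times on lattices*, arXiv preprint (2009).

[4] U. von Luxburg, A. Radl, and M. Hein, J. Mach. Learn. Res. **15**, 1751 (2014); arXiv:1003.1266.

[5] L. Saloff-Coste and Y. Wang, *Expected hitting time estimates on finite graphs*, arXiv:2312.01803.

[6] P. Peng, D. Lopatta, Y. Yoshida, and G. Goranci, in *Proc. 27th ACM SIGKDD Conference* (2021), p. 1329; arXiv:2106.03476.

[7] T. Haris, F. Spaeh, S. Dragazis, and C. Tsourakakis, *Estimating hitting times locally at scale*, arXiv:2511.04343.

[8] N. Berestycki and D. van Engelenburg, *Harnack inequality and one-endedness of UST on reversible random graphs*, arXiv:2110.05100.

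[9] D. van Engelenburg and T. Hutchcroft, *The number of ends in the uniform spanning tree for recurrent unimodular random graphs*, arXiv:2301.03875.

[10] J. D. Noh and H. Rieger, Phys. Rev. Lett. **92**, 118701 (2004).

[11] R. M. Foster, in *Reissner Anniversary Volume* (Edwards, Ann Arbor, 1949), p. 333.

[12] J.-J. Moreau, Bull. Soc. Math. France **93**, 273 (1965).

[13] J. Moser, Commun. Pure Appl. Math. **14**, 577 (1961).

[14] T. K. Carne, Bull. Sci. Math. **109**, 399 (1985).

[15] M. T. Barlow, T. Coulhon, and T. Kumagai, Commun. Pure Appl. Math. **58**, 1642 (2005).

[16] I. Benjamini and O. Schramm, Electron. J. Probab. **6**, no. 23 (2001).
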